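\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Newton-Raphson Consensus over lossy networks: global convergence without tuning and without bounds on delays or losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a sum of smooth costs over a directed network with asynchronous and lossy broadcasts. Bof, Carli, Notarstefano, Schenato and Varagnolo proved that their robust asynchronous Newton-Raphson Consensus converges locally when the stepsize is small and the losses are bounded. We show that it is locally exponentially stable for every stepsize in $(0,2)$, and that it converges semi-globally when the nodes update with steady frequencies. A two-node example shows that their theorem cannot be made global in general. We then give a variant that converges from every initial condition and has no parameter to tune. It requires only that no link stops delivering forever, and the local costs need not be convex. Its error decays exponentially in the number of communication rounds, at a rate that depends on the graph alone.
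\end{abstract}

\section{Introduction}

Networks of sensors and other small devices often have to minimize a sum of privately known costs. Their radios broadcast without acknowledgment, packets are delayed or lost, and no device knows the other costs or the quality of the links. An algorithm for this setting should converge whatever the starting point and the timing, and it should not rely on constants that the devices cannot know.

A first class of algorithms is based on \emph{gradient tracking}. The reference result for lossy directed networks is that of Tian, Sun and Scutari~\cite{TSS}; see also~\cite{ZY}. It gives global linear convergence for Lipschitz gradients and a strongly convex sum. It requires bounded delays and a stepsize that is small in terms of the delay bound and of the costs, and the rate deteriorates with the condition number.

A second class aims at \emph{removing such prior knowledge}. The methods of~\cite{WLMJ} tolerate unbounded delays on undirected graphs, but they reach the fixed points of decentralized gradient descent, which in general differ from the minimizer. Relaxed ADMM tolerates random losses on undirected graphs~\cite{BCST}. The adaptive methods of~\cite{KSG,CKS} need no tuning, but they are synchronous. For plain averaging, logarithmically growing intervals between communications are allowed in~\cite{OPS}.

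A third class consists of \emph{Newton-based methods}. Newton-Raphson Consensus is analyzed in~\cite{VZCPS} for synchronous networks. For symmetric gossip, \cite{ZVCPS} proves local convergence, and global convergence under a uniformity hypothesis on the activations. Bof et al.~\cite{BCNSV} introduced the robust asynchronous version, ra-NRC, and proved local exponential convergence for small stepsizes and bounded losses. Among their open problems is the online tuning of the stepsize. Rates independent of the condition number are known in synchronous networks. Liu et al.~\cite{LZSL} obtain one on undirected graphs, for Lipschitz Hessians, by a two-stage method whose parameters depend on the problem. Other recent synchronous schemes use flooding~\cite{ZYB}, scheduled inner consensus loops~\cite{HXYZ} or local Hessians~\cite{DSD}.

\emph{Our main contribution is a Newton-based algorithm for directed networks that converges globally, needs no tuning and no bound on delays or losses, and has an exponential rate independent of the costs} (Theorem~\ref{thm:main}). We know of no earlier scheme with these properties together. We also determine how far the theorem of~\cite{BCNSV} extends for ra-NRC itself:
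\begin{itemize}
\item local exponential stability holds for all stepsizes in $(0,2)$, and this range is sharp (Theorem~\ref{thm:local});
\item convergence is semi-global if each node updates with a steady frequency, even when the frequencies differ (Theorem~\ref{thm:semi});
\item under the hypotheses of~\cite{BCNSV} alone, global convergence fails for every sufficiently small stepsize (Theorem~\ref{thm:counter}).
\end{itemize}

Several ingredients are borrowed. Averaging is done by push-sum with running sums~\cite{BBTTV,HVD}, and estimates are mixed as in~\cite{NOS}. Damped steps followed by unit steps appear in~\cite{LZSL}. Our local analysis uses the same second-order cancellation as the incremental Newton method~\cite{RK}. The threshold rule for transmissions is a real-valued analogue of chip-firing~\cite{BL}, and the restart counter resembles the expanding truncations of~\cite{LC}.

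Section~\ref{sec:problem} states the problem and Section~\ref{sec:blocks} recalls ra-NRC. Section~\ref{sec:alg} presents the new algorithm, and Section~\ref{sec:dyn} puts both in a common form. They are analyzed in Sections~\ref{sec:ra} and~\ref{sec:st}. Section~\ref{sec:concl} concludes.

\section{Problem Formulation and Assumptions}\label{sec:problem}

A network of $N\ge2$ nodes has to minimize $f=\sum_{i=1}^N f_i$ over $\R^n$, where only node $i$ knows $f_i$.

\begin{assumption}[Costs]\label{as:cost}
Each $f_i$ is $\mathcal C^2$. The sum $f$ has bounded sublevel sets and a single stationary point $x^*$, and $\nabla^2f(x^*)\succ0$.
\end{assumption}

This covers every convex sum with a nondegenerate minimizer, and in particular the strongly convex local costs of~\cite{BCNSV}. No Lipschitz condition is imposed.

\begin{assumption}[Connectivity]\label{as:graph}
The communication graph $\G$ is fixed, directed and strongly connected. Node $i$ knows its out-degree $d_i$.
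\end{assumption}

These two assumptions hold throughout, and we put $d=\max_i d_i$. A \emph{schedule} is a sequence of activations and receptions. An activated node broadcasts a packet, which each out-neighbor receives after an arbitrary delay or never. Packets may arrive out of order.

\begin{assumption}[Links never die]\label{as:live}
For each link $(i,j)$, node $j$ receives infinitely many of the packets broadcast by node $i$.
\end{assumption}

We measure time in \emph{rounds}. A round starts when the previous one ends, and it ends as soon as every link has delivered a packet broadcast during that round. Assumption~\ref{as:live} says exactly that there are infinitely many rounds. The nodes are not aware of them.

We want an algorithm with the following features.
\begin{enumerate}
\item[F1)] \emph{Global}: all estimates converge to $x^*$ from arbitrary initial points $x_i^o$.
\item[F2)] \emph{Peer-to-peer}: there is no leader, acknowledgment or routing, and a packet carries $O(n^2)$ numbers.
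\item[F3)] \emph{Totally asynchronous}: nothing beyond Assumption~\ref{as:live} is required of the schedule.
\item[F4)] \emph{Tuning-free}: no constant of the costs or of the schedule is used, nor is $N$.
\item[F5)] \emph{Fast}: the error decays exponentially in the number of rounds, at a rate independent of the costs.
\end{enumerate}

\section{Building blocks}\label{sec:blocks}

\subsection{Robust ratio consensus}

Node $i$ holds a \emph{mass} $m_i$, one component of which is a scalar \emph{weight} $s_i$, initially $1$. It also holds a running sum $\sigma_i$ and, for each in-neighbor $j$, a copy $\rho_i^{(j)}$ of $\sigma_j$. These start at zero. There are two operations:
\begin{align}
\text{split:}\quad& m_i\leftarrow m_i/(d_i+1),\qquad \sigma_i\leftarrow\sigma_i+m_i;\label{eq:split}\\
\text{receive $\sigma_j$:}\quad& m_i\leftarrow m_i+\sigma_j-\rho_i^{(j)},\qquad \rho_i^{(j)}\leftarrow\sigma_j.\label{eq:rec}
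\end{align}
A packet is ignored unless the weight component of $\sigma_j$ exceeds that of $\rho_i^{(j)}$. We picture a split as placing one \emph{parcel} of mass on each outgoing link. A reception delivers all the parcels still on that link that were created before the packet was sent. The total mass on nodes and parcels is conserved.

\subsection{Newton-Raphson Consensus}

Let $h_i(x)=\nabla^2f_i(x)$ and $g_i(x)=h_i(x)x-\nabla f_i(x)$. For $\mathbf x=(x_1,\dots,x_N)$ put
\[
\bar g(\mathbf x)=\frac1N\sum_i g_i(x_i),\qquad \bar h(\mathbf x)=\frac1N\sum_i h_i(x_i),\qquad \kappa(\mathbf x)=\bar h(\mathbf x)^{-1}\bar g(\mathbf x).
\]
If all the $x_i$ equal $x$, then
\begin{equation}\label{eq:cons}
\bar g(\mathbf x)-\bar h(\mathbf x)x=-\nabla f(x)/N,
\end{equation}
so $\kappa(\mathbf x)$ is the Newton iterate from $x$.

In ra-NRC the mass is $(s_i,y_i,z_i)$, where $s_i$ serves only for the analysis. As in the remark on initial conditions in \cite[Sec.~VI]{BCNSV}, we start from $x_i=x_i^o$, $y_i=g_i(x_i^o)$ and $z_i=h_i(x_i^o)$. To \emph{move} to a point $x'$ means to perform
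\begin{equation}\label{eq:move}
y_i\leftarrow y_i+g_i(x')-g_i(x_i),\qquad z_i\leftarrow z_i+h_i(x')-h_i(x_i),\qquad x_i\leftarrow x'.
\end{equation}
An ra-NRC \emph{update} with stepsize $\eps$ moves to
\begin{equation}\label{eq:ra}
x'=(1-\eps)x_i+\eps p_i,\qquad p_i:=z_i^{-1}y_i.
\end{equation}
We use the asymmetric broadcast protocol in the vector form of \cite[Sec.~V]{BCNSV}. At each iteration one node updates, splits and broadcasts. The out-neighbors that get the packet also update, using the masses they held before it arrived. The hypotheses of~\cite{BCNSV} are that each node is activated in every interval $[k,k+\tau]$, and that each link has fewer than $L$ consecutive losses.

\section{The self-timed Newton-Raphson Consensus (st-NRC)}\label{sec:alg}

The new algorithm uses the mass $m_i=(s_i,u_i,y_i,z_i)$ with $u_i\in\R^n$, and an integer \emph{level} $\ell_i$. We write $\hat x_i=u_i/s_i$. The weight component of $\sigma_i$ is denoted by $c_i$ and serves as a clock. Each block below is atomic, and each node starts with Initialization$(1)$.

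\medskip
\noindent\textbf{Initialization$(\ell)$.} Set $\ell_i\leftarrow\ell$, $x_i\leftarrow x_i^o$ and $m_i\leftarrow(1,x_i^o,g_i(x_i^o),h_i(x_i^o))$. Set $\sigma_i$ and all $\rho_i^{(j)}$ to zero.

\smallskip
\noindent\textbf{Data Transmission} (on activation). If $s_i\ge1$, run Estimate Update. In any case, broadcast $(i,\ell_i,\sigma_i)$.

\smallskip
\noindent\textbf{Data Reception} (of $(j,\ell_j,\sigma_j)$). If $\ell_j>\ell_i$, run Initialization$(\ell_j)$. Then, if $\ell_j=\ell_i$ and the packet is not to be ignored, apply~\eqref{eq:rec}.

\smallskip
\noindent\textbf{Estimate Update.} With $q=2^{\ell_i}$, compute
\begin{equation}\label{eq:st}
x'=\begin{cases}
\hat x_i+\dfrac{y_i-z_i\hat x_i}{q\,s_i}&\text{if }c_i<\ell_i q\quad\text{(damped step)},\\[2mm]
z_i^{-1}y_i&\text{if }c_i\ge\ell_i q\quad\text{(Newton step)}.
\end{cases}
\end{equation}
Test whether $x'$ is defined and
\begin{equation}\label{eq:test}
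(1+c_i)^2\,\|x'-\hat x_i\|\le q^3 .
\end{equation}
If so, \emph{fire}: set $u_i\leftarrow s_ix'$, move to $x'$ by~\eqref{eq:move}, and split by~\eqref{eq:split}. If not, \emph{restart}: run Initialization$(\ell_i+1)$.

\medskip
A packet has $n+1$ more reals and one more integer than in ra-NRC. The threshold $s_i\ge1$ prevents a node from running far ahead of the others. The mass $u_i$ keeps the estimates together while damped steps, which approximate gradient steps, bring them near $x^*$. The test~\eqref{eq:test} forces a restart when the damping was insufficient.

\section{Dynamical system interpretation}\label{sec:dyn}

An \emph{execution} is a finite or infinite sequence of \emph{steps} $k=0,1,\dots$. In a step, some nodes update, then some nodes split once, and then some parcels are delivered. For ra-NRC a step is an iteration.

For st-NRC each level defines its own execution. A node that has not entered the level is regarded as idle in its initial state, and a node that has left it is regarded as frozen. A step is one firing at that level, together with the deliveries that precede the next one. To examine a test, we cut the execution at the moment of the test. Every bound below on the state at time $k$ uses only the steps before $k$, unless step $k$ is explicitly invoked.

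Call nodes and parcels \emph{locations}. For $w\in\{s,u,y,z\}$, let $w(k)$ be the vector of the blocks $w_a(k)$ over all locations $a$, with norm $\|w\|=\sum_a\|w_a\|$. On blocks we use Euclidean and spectral norms. Then
\begin{equation}\label{eq:dyn}
w(k+1)=M(k)\big(w(k)+\Delta_w(k)\big),
\end{equation}
where $M(k)$ is column-stochastic and possibly rectangular. Here $\Delta_s=0$, and $\Delta_y,\Delta_z$ are the increments in~\eqref{eq:move}. The only nonzero block of $\Delta_u(k)$ is $\delta(k):=s_i(x'-\hat x_i)$, at the firing node.

Put $\bar w=\frac1N\sum_aw_a$ and $\xi_w=w-s\bar w$. Conservation gives $\bar s=1$, $\bar y=\bar g(\mathbf x)$ and $\bar z=\bar h(\mathbf x)$. We write
\[
\|\xi\|=\|\xi_y\|+\|\xi_z\|,\qquad e=\max_i\|x_i-x^*\|,\qquad P=\max_i\|p_i-x^*\|,\qquad Z=e+\|\xi\|.
\]

An execution is \emph{$B$-regular} if, in any $B$ consecutive steps, every node updates and splits at least once, and every parcel present at the start is delivered. The hypotheses of~\cite{BCNSV} give regularity with $B=L(\tau+1)$. The next lemma is standard, and is proved in the Appendix.

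\begin{lemma}\label{lem:mix}
There are $s_{\min}>0$, $C_0\ge1$ and $\theta\in(0,1)$, depending only on $\G$ and $B$, such that in a $B$-regular execution $s_i(k)\ge s_{\min}$ at every node and
\begin{equation}\label{eq:mix}
\|M(k-1)\cdots M(t)\,w\|\le C_0\theta^{k-t}\|w\|\qquad\text{whenever }\textstyle\sum_aw_a=0 .
\end{equation}
Any pair $(C_0,\theta)$ satisfying~\eqref{eq:mix} also satisfies
\begin{equation}\label{eq:track}
\|\xi_w(k)\|\le C_0\theta^{k-t}\|\xi_w(t)\|+2C_0\sum_{j=t}^{k-1}\theta^{k-j}\|\Delta_w(j)\|
\end{equation}
for every $w$ obeying~\eqref{eq:dyn}.
\end{lemma}

The threshold makes st-NRC regular whatever the network does.

\begin{lemma}\label{lem:clock}
There are $a\in(0,1/2]$, $b>0$ and $B$, depending only on $\G$, such that every level of st-NRC, under every schedule, is $B$-regular and satisfies
\begin{equation}\label{eq:clock}
a(k-t)-b\le c_i(k)-c_i(t)\le N(k-t)/2\qquad(t\le k).
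\end{equation}
Moreover, $\hat x_i(k)$ is a convex combination of the points $x_j(t)$ with $1\le j\le N$ and $\max\{0,k-2B\}\le t\le k$.
\end{lemma}

\begin{IEEEproof}
A firing raises the clock of the firing node by $s_i/(d_i+1)\in[1/(d+1),N/2]$. This gives the upper bound.

Define $(Qc)_i=d_ic_i-\sum_{j:(j,i)\in\G}c_j$. The balance of weight at node $i$ reads
\[
(Qc)_i=1-s_i-(\text{weight in transit to }i)\in[1-N,1].
\]
The matrix $Q$ equals $(I-\Pi)\,\mathrm{diag}(d_i)$ with $\Pi$ irreducible and column-stochastic. By the Perron--Frobenius theorem, its kernel is spanned by a positive vector $v$ with $\sum_iv_i=1$. Hence $Q$ is injective on vectors of zero sum. Applying this to $c-v\sum_jc_j$ gives $|c_i-v_i\sum_jc_j|\le b/2$ for some $b=b(\G)$. Since $\sum_jc_j$ grows by at least $1/(d+1)$ per step, \eqref{eq:clock} follows with $a=\min_iv_i/(d+1)$.

Choose $B$ with $aB-b>N$. In $B$ steps each node then fires, and puts weight greater than $N$ on each outgoing link. If an older parcel were still on such a link, all this weight would be too, whereas the total weight is $N$. This proves regularity.

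When a node fires, the ratio $u/s$ of the mass it keeps and of the parcels it creates equals its new estimate. Deliveries form convex combinations of ratios. Node $i$ has fired within the last $B$ steps, or else $k<B$. The parcels it has received since then were created at most $B$ steps earlier. This proves the last claim.
\end{IEEEproof}

From now on, constants may depend on the costs, on $\G$, $B$, $C_0$, $\theta$ and on the initial points. They do not otherwise depend on the execution, unless we say so.

\section{Theoretical analysis of the ra-NRC}\label{sec:ra}

\subsection{Local convergence for all stepsizes in $(0,2)$}

Let $\mu$ and $\nu$ be the smallest and largest eigenvalues of $\nabla^2f(x^*)/N$. Let
\[
\beta(\eta)=\max_i\sup_{\|x-x^*\|\le\eta}\|h_i(x)-h_i(x^*)\|,
\]
which tends to $0$ with $\eta$. The first lemma shows that the errors in the estimates affect the points $p_i$ only to higher order. It holds however the estimates are produced.

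\begin{lemma}\label{lem:newton}
There are $\eta_1\in(0,1]$ and $C_1$ with the following property. In a $B$-regular execution, suppose that $e(j)\le\eta\le\eta_1$ for $t\le j\le k$ and that $\|\xi(t)\|\le\eta_1$. Then $\frac\mu2I\preceq z_i(k)/s_i(k)\preceq2\nu I$ for all $i$, and
\begin{equation}\label{eq:P}
P(k)\le C_1\theta^{k-t}\|\xi(t)\|+C_1\beta(\eta)\sum_{j=t}^k\theta^{k-j}e(j).
\end{equation}
\end{lemma}

\begin{IEEEproof}
We have $\|\Delta_z(j)\|\le2N\beta(\eta)$. By~\eqref{eq:track}, the matrix $z_i/s_i=\bar h+\xi_{z,i}/s_i$ is within $O(\beta(\eta)+\|\xi(t)\|)$ of $\nabla^2f(x^*)/N$. This gives the first claim for small $\eta_1$.

Now let $w=y-zx^*$ and
\[
\varphi_i(x)=h_i(x)(x-x^*)-\nabla f_i(x)+\nabla f_i(x^*)=g_i(x)-h_i(x)x^*+\nabla f_i(x^*).
\]
For $\|x-x^*\|\le\eta$, the mean value formula gives $\|\varphi_i(x)\|\le2\beta(\eta)\|x-x^*\|$. The vector $w$ obeys~\eqref{eq:dyn} with the increments of the $\varphi_i(x_i)$ as input. Since $\sum_i\nabla f_i(x^*)=0$, we also have $\bar w=\frac1N\sum_i\varphi_i(x_i)$. Thus
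\[
\|\bar w(k)\|\le2\beta(\eta)e(k),\qquad \|\Delta_w(j)\|\le2N\beta(\eta)\big(e(j)+e(j+1)\big),\qquad \|\xi_w(t)\|\le(1+\|x^*\|)\|\xi(t)\|.
\]
Insert these bounds and~\eqref{eq:track} into $p_i-x^*=(z_i/s_i)^{-1}(\bar w+\xi_{w,i}/s_i)$.
\end{IEEEproof}

For $\zeta\in(0,1]$, call a pair $\eta,\gamma\in(0,\eta_1]$ \emph{$\zeta$-small} if $C_1\beta(\eta)\le\zeta(1-\theta)/2$ and $C_1\gamma\le\zeta\eta/2$. For such a pair, \eqref{eq:P} gives
\begin{equation}\label{eq:inv}
\|\xi(t)\|\le\gamma\ \text{ and }\ e\le\eta\text{ on }[t,k]\quad\Longrightarrow\quad P(k)\le\zeta\eta .
\end{equation}

\begin{theorem}\label{thm:local}
For each $\bar\eps\in[1,2)$ there is $\eta_0>0$ with the following property. Consider a $B$-regular execution with $Z(t)\le\eta_0$, whose updates from time $t$ on are~\eqref{eq:ra} with $0<\eps\le\bar\eps$. Then $z_i(k)\succ0$ for all $k\ge t$. Moreover, for each $\lambda$ with $\max\{\theta,|1-\eps|^{1/B}\}<\lambda<1$ there is $C=C(\eps,\lambda)$ such that
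\begin{equation}\label{eq:local}
e(k)+P(k)\le C\lambda^{k-t}Z(t)\qquad(k\ge t).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Put $\zeta=(2-\bar\eps)/\bar\eps$, so that $|1-\eps|+\eps\zeta\le1$. Take a $\zeta$-small pair $(\eta,\gamma)$ and let $\eta_0=\min\{\eta,\gamma\}$. By~\eqref{eq:ra}, \eqref{eq:inv} and induction, $e(k)\le\eta$, $P(k)\le\eta$ and $z_i(k)\succ0$ for all $k\ge t$.

Let $j_0>j_1>\cdots$ be the update times of node $i$ in $[t,k)$. Regularity gives $k-j_m\le(m+1)B$. Unrolling~\eqref{eq:ra}, we get
\[
\|x_i(k)-x^*\|\le\lambda^{k-t-B}e(t)+\sum_m\eps|1-\eps|^mP(j_m).
\]
Let $\bar E$ and $\bar P$ be the maxima of $\lambda^{t-j}e(j)$ and $\lambda^{t-j}P(j)$ over $t\le j\le k$. The last inequality and~\eqref{eq:P} give
\[
\bar E\le\lambda^{-B}e(t)+\Gamma\bar P,\qquad \bar P\le C_1\|\xi(t)\|+\frac{C_1\beta(\eta)}{1-\theta/\lambda}\bar E,\qquad\text{where }\Gamma=\frac{\eps\lambda^{-B}}{1-|1-\eps|\lambda^{-B}} .
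\]
So~\eqref{eq:local} holds whenever the gain $\Gamma C_1\beta(\eta)/(1-\theta/\lambda)$ is less than $1$. As $\lambda\to1$, this gain tends to a limit that is at most $\zeta^{-1}\cdot\zeta/2$. Hence~\eqref{eq:local} holds for some $\lambda<1$. By~\eqref{eq:track} and continuity, $Z(k)\to0$ as $k-t\to\infty$, uniformly over the executions.

For a prescribed $\lambda$, choose another $\zeta$-small pair $(\eta',\gamma')$ for which the gain is less than $1$. If $Z(t)\le\min\{\eta',\gamma'\}$, we are done. Otherwise $Z$ falls below this value within a bounded number of steps, and we enlarge $C$.
\end{IEEEproof}

\begin{remark}\label{rem:sharp}
For $f_i(x)=\|x\|^2/2$, each update multiplies $x_i$ by $1-\eps$. The range $(0,2)$ is therefore sharp. For $f_i(x)=\|x-a_i\|^2/2$, the points $p_i$ are exactly the ratio consensus estimates of the average of the $a_i$. With $\eps=1$ the algorithm thus reduces to averaging on these costs, and by the theorem every other cost locally obeys the rate bound $\theta$ for averaging.
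\end{remark}

\subsection{Semi-global convergence}

In this subsection and the next we also assume that $\nabla^2f_i\succ0$ everywhere, which is weaker than the strong convexity assumed in~\cite{BCNSV}.

\begin{lemma}\label{lem:slow}
Let $\Omega\subset(\R^n)^N$ be compact. There is $D$, depending only on $\Omega$ and the costs, such that for all $B$ and $\gamma>0$ there are $k_0$ and $\eps_0>0$ with the following property. In a $B$-regular execution of ra-NRC with $\eps\le\eps_0$ and $\mathbf x(0),\dots,\mathbf x(k)\in\Omega$, we have $z_i(k)\succ0$ and $\|p_i(k)-x_i(k)\|\le D$. If $k\ge k_0$, then also $\|\xi(k)\|\le\gamma$ and $\|p_i(k)-\kappa(\mathbf x(k))\|\le\gamma$.
\end{lemma}

\begin{IEEEproof}
Let $\mathcal K$ be the convex hull of the pairs $(g_j(x_j),h_j(x_j))$, over all $j$ and all $\mathbf x\in\Omega$. Fix a compact neighborhood $\mathcal K'$ of $\mathcal K$ on which the matrix component is positive definite. On $\mathcal K'$ the map $(y,z)\mapsto z^{-1}y$ is bounded and uniformly continuous. Let $D$ be its bound plus $\max_{\mathbf x\in\Omega,i}\|x_i\|$.

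We argue by induction on $k$. The earlier updates have length at most $\eps_0D$. Hence $\|\Delta_y\|+\|\Delta_z\|\le\omega$, where $\omega\to0$ as $\eps_0\to0$. Choosing first $k_0$ and then $\eps_0$ in~\eqref{eq:track} makes $\|\xi(k)\|$ as small as we wish for $k\ge k_0$. Then $(y_i,z_i)/s_i$ is as close as we wish to $(\bar g,\bar h)\in\mathcal K$. For $k<k_0$, \eqref{eq:dyn} shows that $(y_i,z_i)/s_i$ is within $k_0\omega/s_{\min}$ of a convex combination of the initial pairs. For small $\eps_0$ it lies in $\mathcal K'$ in both cases, and the claims follow.
\end{IEEEproof}

When the nodes update with different frequencies $\pi_i$, the slow dynamics is $\dot x_i=\pi_i(\kappa(\mathbf x)-x_i)$. It does not preserve agreement, so it does not reduce to the Newton flow. Nevertheless it has a Lyapunov function, built from
\[
V_i(x)=(x-x^*)^T\big(\nabla f_i(x)-\nabla f_i(x^*)\big).
\]
Each $V_i$ is $\mathcal C^1$ and positive for $x\ne x^*$. It is coercive because $\nabla f_i$ is strictly monotone along rays from $x^*$.

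\begin{lemma}\label{lem:lyap}
For every $\mathbf x$, with $w_i=\kappa(\mathbf x)-x_i$,
\[
\sum_i\nabla V_i(x_i)^Tw_i=-\sum_iV_i(x_i)-\sum_iw_i^Th_i(x_i)w_i .
\]
\end{lemma}

\begin{IEEEproof}
Put $e_i=x_i-x^*$, $r_i=\nabla f_i(x_i)-\nabla f_i(x^*)$ and $h_i=h_i(x_i)$, so that $\nabla V_i=r_i+h_ie_i$. The definition of $\kappa$ gives $\sum_ih_iw_i=-\sum_ir_i$. Since $e_i+w_i=\kappa-x^*$ does not depend on $i$, it follows that
\[
\sum_i(e_i+w_i)^Th_iw_i=-\sum_i(e_i+w_i)^Tr_i .
\]
Rearranging gives the identity.
\end{IEEEproof}

We say that node $i$ has \emph{frequency} $\pi_i$ if the fraction of the steps in $[t,t+T)$ at which it updates tends to $\pi_i$ as $T\to\infty$, uniformly in $t$. In a periodic regular execution every node has a positive frequency.

\begin{theorem}\label{thm:semi}
Consider ra-NRC on a $B$-regular schedule, with $e(0)\le R$. There is $\eps_c>0$ such that the estimates converge exponentially to $x^*$ for all $\eps\in(0,\eps_c)$, in each of the following cases:
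\begin{enumerate}
\item[(a)] $R$ is small enough;
\item[(b)] $R$ is arbitrary and every node has a frequency $\pi_i>0$.
\end{enumerate}
In case (b), $\eps_c$ may depend on $R$ and on the schedule.
\end{theorem}

\begin{IEEEproof}
It suffices to reach $Z\le\eta_0$, where $\eta_0$ comes from Theorem~\ref{thm:local} with $\bar\eps=1$.

(a) Let $R\le\eta_0/4$. Apply Lemma~\ref{lem:slow} with $\Omega=\{e\le\eta_0\}$ and $\gamma=\eta_0/2$. If $k_0\eps D\le\eta_0/4$, then $Z(k_0)\le\eta_0$.

(b) Let $V=\sum_iV_i(x_i)/\pi_i$, let $V_0$ be its maximum on $\{e\le R\}$, and put $\pi=\min_i\pi_i$. Let $\Omega$ be a closed ball containing a neighborhood of $\{V\le V_0+1\}$. Fix $\eta\in(0,1/2]$ such that $V\le\eta$ implies $e\le\eta_0/2$.

As long as the trajectory stays in $\Omega$, Lemmas~\ref{lem:slow} and~\ref{lem:lyap} give, for $t\ge k_0$,
\[
V(\mathbf x(t+T))-V(\mathbf x(t))=\eps T\Big(\sum_i\nabla V_i(x_i(t))^T\big(\kappa(\mathbf x(t))-x_i(t)\big)+\omega\Big)\le\eps T\big(-\pi V(\mathbf x(t))+\omega\big).
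\]
The error $\omega$ has three sources: the deviation of the update counts from $\pi_iT$, the differences $p_i-\kappa$, and the motion of size $O(\eps T)$ within the window. Taking $T$ large, then $\gamma\le\eta_0/2$ small, and then $\eps$ small, we get $|\omega|\le\pi\eta/4$. For small $\eps$, the function $V$ also varies by at most $\eta/2$ within a window and within the first $k_0$ steps.

Thus $V$ drops by at least $\eps T\pi\eta/4$ over each window that starts with $V\ge\eta/2$. By induction $V\le V_0+1$ at all times, so the trajectory never leaves $\Omega$. After finitely many windows $V<\eta/2$, and then $Z\le\eta_0$.
\end{IEEEproof}

Case (a) is the theorem of~\cite{BCNSV}, here proved in every dimension and without third derivatives.

\subsection{A counterexample to global convergence}

Losses can make the update frequencies drift slowly, and this can defeat ra-NRC.

\begin{theorem}\label{thm:counter}
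There are $\mathcal C^\infty$ costs $f_1,f_2$ on $\R$ with $1\le f_i''\le12$, integers $\tau,L$, and $\eps_1>0$ with the following property. For each $\eps\in(0,\eps_1)$ there is a schedule on the two-node graph that satisfies the hypotheses of~\cite{BCNSV} with these $\tau,L$, and under which ra-NRC, started at $x_1^o=x_2^o=1$, has $e(k)\ge3/4$ for all $k$.
\end{theorem}

\begin{IEEEproof}
Choose even smooth functions with $1\le f_i''\le12$ and
\[
f_1'(1)=7,\qquad f_1''(1)=1,\qquad f_2'(2)=3,\qquad f_2''(2)=11 .
\]
Then $x^*=0$. For $\{i,j\}=\{1,2\}$,
\[
(h_1+h_2)(\kappa-x_i)=h_j(x_j)(x_j-x_i)-f_1'(x_1)-f_2'(x_2).
\]
On the segment $x_1=1$, $|x_2|\le2$, the right side for $i=2$ is at most $3-7+3=-1$. On the segment $x_2=-2$, $|x_1|\le1$, the right side for $i=1$ is at most $-11+7+3=-1$. Also $\kappa$ is odd. Consider the loop
\[
(1,2)\to(1,-2)\to(-1,-2)\to(-1,2)\to(1,2).
\]
On each side, if $x_i$ is the coordinate that varies, then $\kappa-x_i$ points forward and has size at least $1/24$. Fix $r\in(0,1/4]$ such that this remains true, with $1/30$ in place of $1/24$, within sup-distance $r$ of that side.

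Take $D$ from Lemma~\ref{lem:slow} for $\Omega=[-3,3]^2$, and fix an integer $m\ge1600D/r$. This is possible because $D$ does not depend on $B$. An \emph{$i$-block} consists of $m$ activations of node $i$, of which only the last is received, followed by one activation of the other node, which is received. In such a block node $i$ updates $m+1$ times and the other node twice. Any sequence of blocks satisfies the hypotheses of~\cite{BCNSV} with $\tau=2m+1$ and $L=m$. Apply Lemma~\ref{lem:slow} with the corresponding $B$ and with $\gamma=1/120$. Let $\eps\le\eps_0$ be so small that $(k_0+m+1)\eps D\le r/4$.

Run any blocks until step $k_0$ has passed. The state is then within $r/2$ of $(1,1)$, which lies on the first side. Now follow the loop. On a side where $x_i$ varies, repeat $i$-blocks until $x_i$ has passed the end of the side, and then go to the next side.

We claim that each such phase starts with the state within $r$ of its side and with the resting coordinate within $r/2$ of its nominal value. This holds for the first phase. Assume it for a given phase. While the state is within $r$ of the side, each update advances $x_i$ by at least $\eps/40$. There are therefore at most $1+200/((m+1)\eps)$ blocks, during which the resting coordinate moves by at most
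\[
2\eps D+400D/(m+1)\le r/2 .
\]
The coordinate $x_i$ overshoots the end of the side by at most $(m+1)\eps D\le r/2$. So the state stays within $r$ of the side, and the claim holds for the next phase. The state thus remains forever within $r$ of the loop, and $e(k)\ge1-r$.
\end{IEEEproof}

\section{Theoretical analysis of the st-NRC}\label{sec:st}

We return to Assumptions~\ref{as:cost} and~\ref{as:graph} alone, with $B$ given by Lemma~\ref{lem:clock}. The next three lemmas concern the execution of a single level $\ell$, with $q=2^\ell$. Write $\bar x=\bar u$. At a firing of node $i$ we have $s_i\ge1$, so
\begin{equation}\label{eq:xbar}
\bar x(k+1)=\bar x(k)+\delta(k)/N,\qquad \|x_i(k+1)-\bar x(k)\|\le\|\xi_u(k)\|+\|\delta(k)\| .
\end{equation}

\begin{lemma}\label{lem:static}
Let $\Omega\subset\R^n$ be a closed ball, and suppose that all estimates up to time $k$ lie in $\Omega$. Then $\|y(k)\|$, $\|z(k)\|$ and $\|\xi_u(k)\|$ are bounded by a constant depending on $\Omega$. For each $\gamma>0$ there are $T$ and $\delta_0>0$ such that, if $k\ge T$ and $\|\delta(j)\|\le\delta_0$ for $k-T\le j<k$, then at time $k$ and for all $i$,
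\[
\|x_i-\bar x\|\le\gamma,\qquad \|\xi\|\le\gamma,\qquad \big\|y_i-z_i\hat x_i+s_i\nabla f(\bar x)/N\big\|\le\gamma .
\]
None of the constants depends on $\ell$.
\end{lemma}

\begin{IEEEproof}
All ratios $u_a/s_a$ lie in $\Omega$, and the inputs $\Delta_y,\Delta_z$ are bounded. With~\eqref{eq:track}, this gives the first claim.

Take $T$ large and then $\delta_0$ small. By~\eqref{eq:track}, $\xi_u$ is as small as we wish on $[k-2T/3,k]$, and $\bar x$ moves by at most $T\delta_0$ in the window. Each node fires in any $B$ steps. So, by~\eqref{eq:xbar}, all $x_i(j)$ with $k-T/2\le j\le k$ are as close as we wish to $\bar x(k)$. The same holds for $\hat x_i(k)$, by Lemma~\ref{lem:clock}. Uniform continuity of $g_i,h_i$ on $\Omega$ and~\eqref{eq:track} now make $\xi(k)$ as small as we wish. Finally,
\[
y_i-z_i\hat x_i=s_i(\bar g-\bar h\hat x_i)+\xi_{y,i}-\xi_{z,i}\hat x_i,
\]
and the last bound follows from~\eqref{eq:cons}.
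\end{IEEEproof}

Fix $\lambda\in(\theta,1)$, and let $\eta_0$ be given by Theorem~\ref{thm:local} with $\bar\eps=1$. A Newton step is an update~\eqref{eq:ra} with $\eps=1$. So if $Z(t)\le\eta_0$ and all clocks are at least $\ell q$ at time $t$, Theorem~\ref{thm:local} and Lemma~\ref{lem:clock} give
\begin{equation}\label{eq:tail}
z_i(k)\succ0,\quad e(k)\le C_2\lambda^{k-t}\quad(k\ge t),\qquad\qquad \|p_i(k)-\hat x_i(k)\|\le C_2\lambda^{k-t}\quad(k\ge t+2B),
\end{equation}
with $C_2$ independent of $\ell$. We first show that a level either fails early or converges.

\begin{lemma}\label{lem:early}
For each $\ell$ there are $K_\ell$ and $A_\ell$ such that, under every schedule, no test at level $\ell$ fails after $K_\ell$ steps, and $e(k)\le A_\ell\lambda^k$ throughout the execution of level $\ell$.
\end{lemma}

\begin{IEEEproof}
Every firing has passed~\eqref{eq:test}. By~\eqref{eq:clock}, $\|\delta(k)\|\le A'/(1+k)^2$ with $A'$ depending on $\ell$. Hence $\bar x$ is bounded, and so is $\xi_u$ by~\eqref{eq:track}. By~\eqref{eq:xbar}, all estimates lie in a ball that depends on $\ell$ but not on the schedule.

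All limits in this paragraph are as $k\to\infty$, uniformly over the executions that contain step $k$. Lemma~\ref{lem:static} gives $x_i-\bar x\to0$ and $\xi\to0$. For large $k$ all clocks exceed $\ell q$, so the firing node satisfies $y_i-z_i\hat x_i=z_i\delta(k)/s_i\to0$. Since $s_i\ge1$, Lemma~\ref{lem:static} gives $\nabla f(\bar x(k))\to0$. As $\bar x$ is bounded and $x^*$ is the only stationary point, $Z(k)\to0$.

There is therefore a time $t$, depending on $\ell$ but not on the schedule, from which~\eqref{eq:tail} applies to every longer execution. This gives the bound on $e$. At a test at time $k\ge t+2B$, the point $x'$ is defined and the left side of~\eqref{eq:test} is at most $(1+Nk/2)^2C_2\lambda^{k-t}$. This tends to zero, which gives $K_\ell$.
\end{IEEEproof}

\begin{lemma}\label{lem:high}
There is $\ell^*$ such that, under every schedule, no test fails at any level $\ell\ge\ell^*$.
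\end{lemma}

\begin{IEEEproof}
Constants in this proof do not depend on $\ell$. Put $k_1=\lfloor2\ell q/N\rfloor$ and $k_2=\lceil(\ell q+b)/a\rceil\ge k_1$. By~\eqref{eq:clock}, all steps before $k_1$ are damped, and all clocks are at least $\ell q$ at time $k_2$.

Let $\zeta=\mu/(4\nu)$. Fix a $\zeta$-small pair $(\eta,\gamma)$ so small that $\|\xi(t)\|\le\gamma$ and $e\le\eta$ on $[t,k]$ imply $Z(k)\le\eta_0$. This is possible by~\eqref{eq:track} and continuity.

\emph{1) Damped steps.} Let $S=\{f\le f(\bar x(0))+1\}$. Let $\Omega$ be a closed ball containing all points within distance $C_0\|\xi_u(0)\|+1$ of $S$. It contains the initial points. We show by induction that, for large $\ell$, we have $\bar x(k)\in S$ and $x_i(k)\in\Omega$ for $k\le k_1$.

Assume this up to a time $k<k_1$. By Lemma~\ref{lem:static}, the increments $\delta=(y_i-z_i\hat x_i)/q$ up to step $k$ have norm at most $D_1/q$, for a constant $D_1$. By~\eqref{eq:track} and~\eqref{eq:xbar}, the new estimate is within $C_0\|\xi_u(0)\|+O(1/q)$ of $\bar x(k)$. It therefore lies in $\Omega$.

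Choose $\eta'\in(0,1]$ such that $f(x)\le f(x^*)+\eta'$ implies $\|x-x^*\|\le\eta/2$. Let $G>0$ be the minimum of $\|\nabla f\|^2/N^2$ on the compact set $S\cap\{f\ge f(x^*)+\eta'/2\}$. Apply Lemma~\ref{lem:static} with a tolerance $\gamma'\le\min\{\gamma,\eta/2\}$. For $k\ge T$ and large $\ell$, Taylor's formula and $s_i\ge1$ give
\[
f(\bar x(k+1))\le f(\bar x(k))-\frac1q\Big(\frac{\|\nabla f(\bar x(k))\|^2}{N^2}-O(\gamma')-O(1/q)\Big).
\]
Fix $\gamma'$ small, and then take $\ell$ large. After time $T$, the value $f(\bar x)$ drops by at least $G/(2q)$ at each step that starts with $f(\bar x)\ge f(x^*)+\eta'/2$. Any single step changes it by $O(1/q)\le\eta'/2$, and the first $T$ steps change it by at most $1$. Thus $\bar x(k+1)\in S$, which closes the induction.

The same estimates give a constant $\Theta$ such that $f(\bar x(k))\le f(x^*)+\eta'$ for $\Theta q\le k\le k_1$. For large $\ell$ we have $k_1-2B\ge\max\{\Theta q,T\}$. Lemma~\ref{lem:static} then yields
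\[
e\le\eta\ \text{ on }[k_1-2B,k_1],\qquad \|\xi(k_1)\|\le\gamma .
\]

\emph{2) Steps of both kinds.} We claim that $e(k)\le\eta$ for all $k\ge k_1$. Suppose this holds up to time $k$. Then $\|\hat x_i-x^*\|\le\eta$ by Lemma~\ref{lem:clock}, and $P(k)\le\zeta\eta$ by~\eqref{eq:inv}. A Newton step therefore preserves the bound. A damped step gives
\[
x'-x^*=(I-H)(\hat x_i-x^*)+H(p_i-x^*),\qquad H=z_i/(qs_i).
\]
For $q\ge2\nu$, Lemma~\ref{lem:newton} yields
\[
\|x'-x^*\|\le\Big(1-\frac{\mu}{2q}\Big)\eta+\frac{2\nu}{q}\,\zeta\eta=\eta .
\]
This proves the claim. In particular $Z(k_2)\le\eta_0$, so~\eqref{eq:tail} holds with $t=k_2$.

\emph{3) The tests.} By the above, $x'$ is always defined. For $k\le k_2+2B$ we have $\|x'-\hat x_i\|\le\max\{D_1,2\}$. For later $k$ we have $\|x'-\hat x_i\|\le C_2\lambda^{k-k_2}$. Since $c_i(k)\le Nk/2$, the left side of~\eqref{eq:test} is $O(k_2^2)=O(\ell^2q^2)$ at all times. For large $\ell$ this is less than $q^3$.
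\end{IEEEproof}

We can now combine the levels.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:cost}, \ref{as:graph} and~\ref{as:live} hold. There is $\lambda_\G\in(0,1)$, depending only on the graph, with the following property. For all costs and all initial points there is $C$ such that, under every schedule, the estimates of st-NRC satisfy
\[
\max_i\|x_i-x^*\|\le C\,\lambda_\G^{\,R}
\]
at every instant after $R$ completed rounds.

Moreover, the number of restarts is bounded independently of the schedule, and eventually every firing is a Newton step. If the execution of the last level satisfies~\eqref{eq:mix} with a rate $\theta'<1$, then the error after $k$ firings is $O(\lambda'^{\,k})$ for every $\lambda'>\theta'$.
\end{theorem}

\begin{IEEEproof}
Take $\lambda=(1+\theta)/2$, which depends only on $\G$ by Lemmas~\ref{lem:mix} and~\ref{lem:clock}. A new level arises only from a failed test at the level below. By Lemma~\ref{lem:high} the levels never exceed $\ell^*$, so the nodes change level at most $N\ell^*$ times in total. Call the highest level reached the last level.

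At any lower level $\ell$, some test fails within $K_\ell$ steps. The failing node never fires at that level again, so by regularity fewer than $B$ further steps follow. The lower levels thus contain at most $K=\sum_{\ell<\ell^*}(K_\ell+B)$ firings in all.

Consider an instant at which $k$ firings have occurred in total. If $k\ge K+B$, the last level has had at least $k-K\ge B$ steps. Every node has then entered it, and Lemma~\ref{lem:early} bounds the error by $\max_{\ell\le\ell^*}A_\ell\,\lambda^{k-K}$. At earlier instants the same lemma bounds the error by $\max_{\ell\le\ell^*}A_\ell$. In both cases the error is at most $C'\lambda^k$, with $C'$ independent of the schedule.

Next, any two consecutive rounds contain a firing or a change of level. Suppose they do not. Then all nodes have the same level, since otherwise some link leads from a higher level to a lower one and causes a change in the first round. During the first round each link delivers the current running sum of its sender. No parcel of this level then remains, so the node weights add up to $N$ and some node has $s_i\ge1$. This node is activated in the second round, when it fires or restarts. This is a contradiction.

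Hence $k\ge\lfloor R/2\rfloor-N\ell^*$, and the bound holds with $\lambda_\G=\sqrt\lambda$. The last level has infinitely many steps, so by~\eqref{eq:clock} all its late steps are Newton steps. In that level $Z(k)\to0$. The final claim follows from Theorem~\ref{thm:local}, applied with $\eps=1$ and the rate $\theta'$ from a sufficiently late time.
\end{IEEEproof}

\begin{remark}
Under the hypotheses of~\cite{BCNSV}, a round lasts at most $L(\tau+1)$ iterations. Convergence is then globally exponential in the iteration count, with a rate that depends only on $\G$, $\tau$ and $L$. Suppose instead that activations and losses are i.i.d.\ over the iterations, with no delays, and that each link delivers with positive probability. The round lengths are then i.i.d.\ with finite mean. By the law of large numbers, convergence is almost surely exponential, however close to one the loss probability is.
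\end{remark}

\section{Conclusions}\label{sec:concl}

The small stepsize in the theorem of~\cite{BCNSV} is not needed for local stability, while its restriction to nearby initial points cannot be dropped for ra-NRC. The self-timed variant removes that restriction. It also removes the tuning, the bounds on delays and losses, and the convexity of the local costs, and it eventually converges at the rate of the underlying averaging.

Two quantitative questions remain. The constant $C$ in Theorem~\ref{thm:main} depends on the costs and is not explicit, so we claim no improvement over first-order methods in the transient. The value of $\lambda_\G$ given by the proof is very conservative, and its true dependence on the graph is open.

\appendices
\section{Proof of Lemma~\ref{lem:mix}}

The columns of $M(k)$ are the transition probabilities of a particle that follows the mass. When its node splits, the particle stays or enters any given new parcel, each with probability at least $1/(d+1)$. Its other transitions are deterministic.

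From any location, the particle reaches a node within $B$ steps. It can cross any outgoing link within $2B$ further steps, and it can wait at a node. So it can be at any prescribed node after exactly $2NB$ steps, with probability at least $s_{\min}:=(d+1)^{-2NB}$.

A product of $2NB$ consecutive matrices is therefore the sum of two parts. The first has one row with all entries equal to $s_{\min}$, and zeros elsewhere. The second is nonnegative with column sums $1-s_{\min}$. The first part annihilates vectors of zero sum. This gives~\eqref{eq:mix} with $C_0=(1-s_{\min})^{-1}$ and $\theta=(1-s_{\min})^{1/(2NB)}$. It also gives $s_i(k)\ge Ns_{\min}$ for $k\ge2NB$. For smaller $k$ we have $s_i(k)\ge(d+1)^{-k}\ge s_{\min}$.

Finally, \eqref{eq:dyn} implies
\[
\xi_w(k+1)=M(k)\big(\xi_w(k)+\Delta_w(k)-s(k)\bar\Delta_w(k)\big),\qquad \bar\Delta_w=\frac1N\sum_a\Delta_{w,a}.
\]
Both $\xi_w$ and $\Delta_w-s\bar\Delta_w$ have zero sum, and the latter has norm at most $2\|\Delta_w\|$. Iterating and using~\eqref{eq:mix} gives~\eqref{eq:track}. \hfill$\blacksquare$

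\end{document}
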